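\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Schottky presentations of maximal representations from fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem*{MainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dbar}{\overline{\mathcal{D}}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Tol}{\mathrm{T}}
\newcommand{\tSigma}{\widetilde{\Sigma}}
\newcommand{\cycle}[3]{\overrightarrow{#1#2#3}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burelle and Treib that a representation of the fundamental group of a surface with boundary into a Hermitian Lie group is maximal exactly when it has a Schottky presentation. No boundary map is used. We extend the Maslov index to the whole closed bounded symmetric domain, where every peripheral element has a fixed point by Brouwer's theorem, and we compute the Toledo invariant from these fixed points.
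\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\mathrm{PSL}(2,\bR)$ be a torsion-free nonuniform lattice. Cutting the surface $\Gamma\backslash\bH^2$ along suitable geodesics from cusp to cusp produces an ideal polygon, and $\Gamma$ is freely generated by the isometries which glue its sides back together. All of this can be seen on the circle at infinity: the vertices are cyclically ordered, and the generators match up the intervals between them.

Burelle and Treib \cite{BT} observed that such a \emph{Schottky presentation} makes sense in any partially cyclically ordered set. Their main example is the Shilov boundary $\Sh$ of a bounded symmetric domain $\D$, ordered by the Maslov index. They showed that the resulting representations are those which maximize the Toledo invariant of Burger, Iozzi and Wienhard \cite{BIW}. The purpose of this paper is to prove their theorem directly.

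\begin{MainThm}[Burelle--Treib]
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and $\chi(\Sigma)<0$, and let $G$ be a Lie group of Hermitian type. A representation $\rho:\pi_1(\Sigma)\to G$ is maximal if and only if it admits a Schottky presentation.
\end{MainThm}

In \cite{BT}, both implications are deduced from \cite[Theorem 8]{BIW}, which characterizes maximal representations by a left-continuous, equivariant, increasing map $S^1\to\Sh$. That is a deep result. Its proof starts from measurable boundary maps in the Zariski dense case and reaches the general case through the structure theory of maximal representations. To apply it, Burelle and Treib also construct a limit curve for each Schottky group, establish the topological properties of the order on $\Sh$ which this requires, and reduce to domains of tube type.

A more direct approach is suggested by formulas expressing the Toledo invariant as half a sum of Maslov indices. These are due to Strubel \cite{Strubel} for a pair of pants and groups of tube type, and to Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW} for ideal triangulations and $\mathrm{Sp}(2n,\bR)$. They assume that each peripheral element fixes a point of $\Sh$. For maximal representations this is true, but it is obtained in \cite{BIW} as a consequence of the boundary map. The recent construction of boundary maps in \cite{FTWZ} does not remove this step, since it starts from a positive equivariant map.

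We avoid the problem by working in the closure $\Dbar$, where fixed points exist by Brouwer's theorem. We extend the Maslov index to an invariant function $\M$ on all triples in $\Dbar$, bounded by the rank $r$. For \emph{every} representation, fixed points of the peripheral elements then give a polygon in $\Dbar$ with
\[
r|\chi(\Sigma)|-\Tol(\rho)=\frac12\sum_{\text{triangles }(x,y,z)}\big(r-\M(x,y,z)\big),
\]
where $\Tol(\rho)$ is the Toledo invariant and the sum is over any triangulation by diagonals. So $\rho$ is maximal exactly when all triangles have index $r$. An elementary estimate shows that the vertices of such a triangle lie in $\Sh$, and the theorem follows. The argument is the same for all domains, whether or not they are irreducible or of tube type. Besides Brouwer's theorem and the definition of the Toledo invariant, it uses only the four classical facts about $\D$ listed in section \ref{Sec:norm}.

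Several ingredients have precedents. Fixed points in the closed domain are used to compute Toledo invariants in \cite{KM,KK,DeTh} in rank one, and in \cite{KPW} in higher rank. The description of area by the argument of a kernel goes back to Domic and Toledo \cite{DT}. Clerc and {\O}rsted \cite{CO} extended it to pairwise transverse triples in $\Dbar$ and determined the extremal ones. Clerc \cite{Clerc04,Clerc07} extended it to all triples in $\Sh$, and our function $\varphi$ below is a relative of the Souriau index of \cite{CK}. What we add is the treatment of arbitrary triples in $\Dbar$ (Propositions \ref{Prop:invariance} and \ref{Prop:extremal}), which is needed because nothing is known in advance about the position of the fixed points.

Section \ref{Sec:schottky} recalls the definition of a Schottky presentation. In section \ref{Sec:symspaces} we extend the Maslov index, and in section \ref{Sec:maximal} we compute the Toledo invariant and prove the theorem.

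\section{Generalized Schottky groups}\label{Sec:schottky}

\begin{Def}[\cite{Novak}]
A \emph{partial cyclic order} on a set $C$ is a ternary relation, written $\cycle abc$, such that $\cycle abc$ implies $\cycle bca$ and excludes $\cycle cba$, and such that $\cycle abc$ and $\cycle acd$ together imply $\cycle abd$. A map preserving the relation is \emph{increasing}. The \emph{interval} $(a,b)$ is $\{x\mid\cycle axb\}$, and its \emph{opposite} is $-(a,b)=(b,a)$.
\end{Def}

Let $\Sigma$ be as in the theorem, $\Gamma=\pi_1(\Sigma)$ and $n=1-\chi(\Sigma)\ge2$. Fix any \emph{combinatorial model} in the sense of \cite{BT}. It consists of an orientation preserving identification of the interior of $\Sigma$ with a finite area hyperbolic surface $\Gamma\backslash\bH^2$, free generators $A_1,\dots,A_n$ of $\Gamma$, and $2n$ disjoint open intervals $I_j^\pm$ whose closures cover $S^1=\partial\bH^2$, such that $A_j(-I_j^-)=I_j^+$.

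Let $V=\{v_1,\dots,v_{2n}\}$ be the set of endpoints of these intervals, numbered counterclockwise. The ideal polygon $P$ with vertex set $V$ is a fundamental domain for $\Gamma$, and the $A_j$ pair its sides. The set of cusps is $\Lambda=\Gamma\cdot V$, and each cusp has infinite cyclic stabilizer.

\begin{Def}[{\cite[Section 3.1]{BT}}]
Let a group $G$ act on $C$ preserving a partial cyclic order. A \emph{Schottky presentation} of $\rho:\Gamma\to G$ is an increasing map $\xi_0:V\to C$ such that
\begin{equation}\label{eq:pairing}
\xi_0(A_jv)=\rho(A_j)\,\xi_0(v)\quad\text{for each $j$ and both endpoints $v$ of $I_j^-$.}
\end{equation}
\end{Def}

If $J_j^\pm\subset C$ is the interval between the images of the endpoints of $I_j^\pm$, then \eqref{eq:pairing} gives the ping pong relation $\rho(A_j)(-J_j^-)=J_j^+$.

\begin{Def}
A \emph{framing} of $\rho$ in a $G$-set $Y$ is a $\rho$-equivariant map $\xi:\Lambda\to Y$.
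\end{Def}

\begin{Lem}\label{Lem:extension}
A map $\xi_0:V\to Y$ extends to a framing if and only if it satisfies \eqref{eq:pairing}.
\begin{proof}
Necessity is clear. Conversely, let each tile $\gamma P$ assign the value $\rho(\gamma)\xi_0(v_k)$ to its vertex $\gamma v_k$. By \eqref{eq:pairing}, the adjacent tiles $\gamma P$ and $\gamma A_jP$ agree at both ends of their common side. A small horocycle about a cusp $v$ passes through all the tiles with vertex $v$, crossing only sides which end at $v$. So these tiles all assign the same value to $v$, and we obtain an equivariant map on $\Lambda$.
\end{proof}
\end{Lem}

\section{Hermitian symmetric spaces}\label{Sec:symspaces}

\subsection{The generic norm}\label{Sec:norm}

From now on $G$ is of Hermitian type. Let $\D\subset\bC^N$ be the Harish-Chandra realization of its symmetric space, of rank $r$, and let $\Sh\subset\Dbar$ be the Shilov boundary. The domain $\D$ is bounded, convex and invariant under multiplication by complex numbers of modulus at most $1$. The group $G$ acts transitively on $\D$ by biholomorphisms, which extend to homeomorphisms of $\Dbar$. Let $\omega$ be the K\"ahler form, normalized so that each irreducible factor has minimal holomorphic sectional curvature $-1$.

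Let $h(z,w)$ be the \emph{generic norm} of $\D$, that is, the product of the Jordan triple determinants of its irreducible factors. We use the following facts. The first three are standard \cite{Loos,FK,Roos}, the third being the transformation rule of the Bergman kernel. The last is the area formula of \cite{DT,CO}.
\begin{itemize}
\item[(N1)] We have $h=1+h_1+\dots+h_r$, where $h_k(z,w)$ is a polynomial which is homogeneous of degree $k$ both in $z$ and in $\bar w$. Moreover $h(w,z)=\overline{h(z,w)}$, and $h$ has no zero on $\D\times\D$.
\item[(N2)] Each $z\in\Dbar$ has \emph{singular values} $s_1,\dots,s_r\in[0,1]$, with $h(tz,tz)=\prod_j(1-t^2s_j^2)$ for real $t$. They are all equal to $1$ if and only if $z\in\Sh$.
\item[(N3)] If $g\in G$ and $a=g^{-1}(0)$, then for all $z,w\in\D$,
\[
h(gz,gw)=\frac{h(a,a)\,h(z,w)}{h(z,a)\,h(a,w)}.
\]
\item[(N4)] Let $\arg h$ be the continuous argument of $h$ on $\D\times\D$ which vanishes on the diagonal. For a triangle in $\D$ with geodesic sides and vertices $x,y,z$,
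\[
\int_{\Delta(x,y,z)}\omega=2\big(\arg h(x,y)+\arg h(y,z)+\arg h(z,x)\big).
\]
\end{itemize}

We call the roots $\lambda_1,\dots,\lambda_r$ of $X^r+h_1(z,w)X^{r-1}+\dots+h_r(z,w)$ the \emph{eigenvalues} of the pair $(z,w)$. As an unordered tuple, they depend continuously on the pair. By (N1), exchanging $z$ and $w$ conjugates them, the eigenvalues of $(sz,tw)$ are $s\bar t\lambda_j$, and
\[
h(sz,tw)=\prod_{j=1}^r(1-s\bar t\lambda_j)\qquad(s,t\in\bC).
\]
For $z,w\in\Dbar$ this product has no zero with $|s|,|t|<1$. Hence $|\lambda_j|\le1$ and $|h(z,w)|\le2^r$. By scaling, $|\lambda_j|<1$ as soon as one of the two points lies in $\D$.

\begin{Ex}
For the ball of $p\times q$ matrices of operator norm less than $1$, with $p\le q$, we have $r=p$ and $h(z,w)=\det(1-zw^*)$. The $\lambda_j$ are the eigenvalues of $zw^*$.
\end{Ex}

\subsection{The Maslov index on the closed domain}

If $|\lambda|\le1$ and $\lambda\neq1$, then $1-\lambda$ has positive real part. We take its argument in $(-\frac\pi2,\frac\pi2)$.

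\begin{Def}
For $x,y,z,w\in\Dbar$, put
\[
\varphi(z,w)=\frac2\pi\sum_{\lambda_j\neq1}\arg(1-\lambda_j),\qquad
\M(x,y,z)=\varphi(x,y)+\varphi(y,z)+\varphi(z,x),
\]
where the $\lambda_j$ are the eigenvalues of $(z,w)$.
\end{Def}

The function $\varphi$ is bounded and antisymmetric, so $\M$ is a bounded alternating cocycle. Also $\varphi$ is continuous on $\D\times\Dbar$, and it equals $\frac2\pi\arg h$ on $\D\times\D$. By (N4), on $\D^3$ the function $\M$ is the area divided by $\pi$.

The function $t\mapsto\arg(1-t^2\lambda)$ is smooth on $[0,1]$ when $\lambda\ne1$, and vanishes on $[0,1)$ when $\lambda=1$. Therefore
\begin{equation}\label{eq:radial}
\M(tx,ty,tz)=\M(x,y,z)+O(1-t)\qquad\text{as }t\nearrow1.
\end{equation}
The generalized Maslov index of a triple in $\Sh$ is by definition the radial limit of the area divided by $\pi$ \cite{Clerc04,Clerc07}, so it is the restriction of $\M$ to $\Sh^3$. The partial cyclic order on $\Sh$ used in \cite{BT} is thus
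\[
\cycle xyz\iff\M(x,y,z)=r.
\]

The action of $G$ does not preserve rays. To prove that $\M$ is invariant, we describe $\varphi$ in a way which does not refer to them.

\begin{Prop}\label{Prop:invariance}
If $g\in G$ and $a=g^{-1}(0)$, then for all $z,w\in\Dbar$,
\begin{equation}\label{eq:transform}
\varphi(gz,gw)=\varphi(a,z)+\varphi(z,w)+\varphi(w,a).
\end{equation}
Consequently $\M$ is $G$-invariant on $\Dbar^3$.
\begin{proof}
On $\D\times\D$, the two sides of \eqref{eq:transform} are continuous, agree modulo $4$ by (N3), and vanish at $z=w=a$. So they are equal there.

Now let $z,w\in\Dbar$, and let $m$ be the number of eigenvalues of $(z,w)$ which equal $1$. We claim that, as $(z',w')$ tends to $(z,w)$ within $\D\times\D$,
\[
\limsup\varphi(z',w')=\varphi(z,w)+m,\qquad\liminf\varphi(z',w')=\varphi(z,w)-m.
\]
Indeed, $m$ eigenvalues of $(z',w')$ tend to $1$, and each contributes a number in $(-1,1)$ to $\varphi(z',w')$. The contribution of the others tends to $\varphi(z,w)$. To reach the two bounds, take $(z',w')=(\zeta z,\bar\zeta w)$, whose eigenvalues are $\zeta^2\lambda_j$, and let $\zeta\to1$ inside the unit disc with $\arg(1-\zeta^2)\to\pm\frac\pi2$.

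Thus $\varphi$ is everywhere the average of its upper and lower limits from $\D\times\D$. Since $g$ is a homeomorphism of $\Dbar$ preserving $\D$, and $\varphi(a,\cdot)$ is continuous on $\Dbar$, the identity \eqref{eq:transform} passes to both limits and hence to their average. When we sum it over the sides of a triangle, the terms involving $a$ cancel.
\end{proof}
\end{Prop}

\begin{Prop}\label{Prop:extremal}
For all $x,y,z\in\Dbar$ we have $\M(x,y,z)\le r$. If equality holds, then $x,y,z\in\Sh$.
\begin{proof}
Suppose first that $x,y,z\in\D$, and put $\varepsilon=r-\M(x,y,z)$. Choose $g\in G$ with $gx=0$. Let $\lambda_j$ be the eigenvalues of $(gy,gz)$, and write $\arg(1-\lambda_j)=\frac\pi2-\theta_j$ with $0<\theta_j<\pi$. By \eqref{eq:transform} we have $\M(x,y,z)=\varphi(gy,gz)$, so
\[
\pi\varepsilon=2(\theta_1+\dots+\theta_r)>0.
\]
From $1\ge|\lambda_j|^2=1-2|1-\lambda_j|\sin\theta_j+|1-\lambda_j|^2$ we get $|1-\lambda_j|\le2\sin\theta_j\le\pi\varepsilon$. By (N3),
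\[
\frac{h(x,x)\,|h(y,z)|}{|h(x,y)|\,|h(z,x)|}=|h(gy,gz)|=\prod_j|1-\lambda_j|\le(\pi\varepsilon)^r.
\]
Multiplying this inequality by its two cyclic permutations and using $|h|\le2^r$, we obtain
\begin{equation}\label{eq:estimate}
h(x,x)\,h(y,y)\,h(z,z)\le(2\pi\varepsilon)^{3r}.
\end{equation}

Now let $x,y,z\in\Dbar$, and apply the above to $tx,ty,tz$ with $t\nearrow1$. By \eqref{eq:radial}, $\M(x,y,z)\le r$. If equality holds, then $\varepsilon=O(1-t)$, so the left side of \eqref{eq:estimate} is $O((1-t)^{3r})$. By (N2), it is a product of $3r$ factors $1-t^2s^2$, one for each singular value $s$ of $x$, $y$ or $z$. Each factor vanishes to order at most one at $t=1$, so they must all vanish there. Hence every singular value is $1$, and $x,y,z\in\Sh$.
\end{proof}
\end{Prop}

\section{Maximal representations}\label{Sec:maximal}

\subsection{The Toledo invariant}

Identify the universal cover $\tSigma$ with the complement in $\bH^2$ of a $\Gamma$-invariant family of small disjoint open horoballs, one at each cusp. For a $\rho$-equivariant map $F:\tSigma\to\Dbar$, not assumed continuous, and a singular $2$-simplex $\sigma$ in $\tSigma$ with vertices $p_0,p_1,p_2$, set
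\[
c_F(\sigma)=\tfrac12\,\M(Fp_0,Fp_1,Fp_2).
\]
This bounded cocycle is $\Gamma$-invariant by Proposition \ref{Prop:invariance}, so it descends to $\Sigma$.

We recall the definition of the Toledo invariant from \cite[Section 1.1]{BIW} in this notation. The bounded K\"ahler class $\kappa^b_G$ is represented by
\[
(g_0,g_1,g_2)\mapsto\frac1{2\pi}\int_{\Delta(g_0\cdot0,\,g_1\cdot0,\,g_2\cdot0)}\omega=\tfrac12\,\M(g_0\cdot0,\,g_1\cdot0,\,g_2\cdot0).
\]
The canonical isomorphism $H^2_b(\Gamma,\bR)\cong H^2_b(\Sigma,\bR)$ is obtained by applying an equivariant map $u:\tSigma\to\Gamma$ to the vertices of simplices \cite[Chapter 5]{Frigerio}. It therefore takes $\rho^*\kappa_G^b$ to the class of $c_{F_0}$, where $F_0(p)=\rho(u(p))\cdot0$. The natural map $\iota:H^2_b(\Sigma,\partial\Sigma,\bR)\to H^2_b(\Sigma,\bR)$ is an isomorphism, because circles have no bounded cohomology in positive degree.

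\begin{Def}
The \emph{Toledo invariant} of $\rho$ is $\Tol(\rho)=\big\langle\iota^{-1}[c_{F_0}],[\Sigma,\partial\Sigma]\big\rangle$. The representation is \emph{maximal} if $\Tol(\rho)=r|\chi(\Sigma)|$.
\end{Def}

\begin{Prop}\label{Prop:formula}
Let $\xi$ be a framing of $\rho$ in $\Dbar$, and put $x_k=\xi(v_k)$. For any triangulation of $P$ by diagonals,
\[
\Tol(\rho)=\frac12\sum\M(x_i,x_j,x_k),
\]
where the sum is over its triangles $v_iv_jv_k$, written with $i<j<k$.
\begin{proof}
Let $F$ equal $\xi(v)$ on the boundary horocycle at each cusp $v$, and equal $F_0$ elsewhere. Then $F$ is equivariant, and $c_F$ vanishes on simplices in $\partial\Sigma$. To a singular $1$-simplex in $\tSigma$ from $p$ to $q$, assign the number
\begin{align*}
b(p,q)&=\M(F_0p,Fp,Fq)-\M(F_0p,F_0q,Fq)\\
&=\varphi(Fp,Fq)-\varphi(F_0p,F_0q)+\varphi(F_0p,Fp)-\varphi(F_0q,Fq).
\end{align*}
The first line shows that $b$ is bounded and $\Gamma$-invariant. The second shows that its coboundary is $2(c_F-c_{F_0})$. So $c_F$ represents $\iota^{-1}[c_{F_0}]$.

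The truncated polygon $P\cap\tSigma$ has $2n$ horocyclic sides and $2n$ geodesic sides. Parametrize the sides compatibly with the pairings, and cone them off from an interior point. This gives a $2$-chain whose boundary runs once counterclockwise around the polygon. Paired sides cancel in $\Sigma$, so the chain projects to a cycle representing $[\Sigma,\partial\Sigma]$. On $\tSigma$, the cocycle $c_F$ is the coboundary of $(p,q)\mapsto\frac12\varphi(Fp,Fq)$, so its value on the chain is a sum over the sides. The horocyclic sides contribute $\frac12\varphi(x_k,x_k)=0$, and we are left with
\[
\Tol(\rho)=\frac12\sum_{k=1}^{2n}\varphi(x_k,x_{k+1}),\qquad x_{2n+1}=x_1.
\]
This equals the sum in the statement, where each diagonal occurs twice with opposite orientations.
\end{proof}
\end{Prop}

\subsection{Schottky presentations}

We now prove the theorem of the introduction, for every choice of combinatorial model.

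\begin{Thm}\label{Thm:main}
For a representation $\rho:\Gamma\to G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is maximal;
\item[(ii)] every framing of $\rho$ in $\Dbar$ restricts to a Schottky presentation $V\to\Sh$;
\item[(iii)] $\rho$ admits a Schottky presentation $V\to\Sh$.
\end{enumerate}
\begin{proof}
A triangulation of $P$ by diagonals has $2n-2=2|\chi(\Sigma)|$ triangles. So for any framing in $\Dbar$, Proposition \ref{Prop:formula} gives
\begin{equation}\label{eq:defect}
r|\chi(\Sigma)|-\Tol(\rho)=\frac12\sum\big(r-\M(x_i,x_j,x_k)\big).
\end{equation}
Every term on the right is nonnegative by Proposition \ref{Prop:extremal}.

Assume (i), and take any framing. Any three vertices of $P$ span a triangle of some triangulation, so \eqref{eq:defect} forces $\M(x_i,x_j,x_k)=r$ for all $i<j<k$. By Proposition \ref{Prop:extremal}, all the $x_k$ lie in $\Sh$. Thus $v_k\mapsto x_k$ is an increasing map $V\to\Sh$, and it satisfies \eqref{eq:pairing} by equivariance. This proves (ii).

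To deduce (iii) from (ii), it suffices to find one framing. Choose a cusp $v$ in each $\Gamma$-orbit and a generator $\gamma_v$ of its stabilizer. By Brouwer's theorem, $\rho(\gamma_v)$ fixes a point $x_v$ of the compact convex set $\Dbar$. Then $\gamma v\mapsto\rho(\gamma)x_v$ is a well-defined framing.

Finally, assume (iii). By Lemma \ref{Lem:extension}, the Schottky presentation extends to a framing. Since it is increasing on $V$, every term on the right of \eqref{eq:defect} vanishes, and $\rho$ is maximal.
\end{proof}
\end{Thm}

\begin{Rem}
Since framings in $\Dbar$ always exist and $|\M|\le r$, Proposition \ref{Prop:formula} also reproves the Milnor--Wood inequality $|\Tol(\rho)|\le r|\chi(\Sigma)|$ of \cite{BIW} for surfaces with boundary. Condition (ii) shows that if $\rho$ is maximal, then every fixed point of $\rho(\gamma_v)$ in $\Dbar$ lies in $\Sh$, and any choice of these fixed points gives a Schottky presentation.
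\end{Rem}

\end{document}
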